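\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}
\title{Elementary Proofs on Detectability for Labeled Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A discrete event system is detectable if its observations eventually identify its state. Masopust and Yin proved that, for labeled Petri nets (LPNs), strong detectability is decidable and EXPSPACE-hard, whereas weak detectability is undecidable. Their algorithm rests on Yen's path logic, and through it on the decidability of Petri net reachability. Their undecidability proof rests on the undecidability of language inclusion. We give short proofs that need none of these results. Strong detectability is decided by a tree search whose analysis uses only the lemmas of K\"onig and Dickson. Weak detectability is shown undecidable directly from the halting problem, by means of one extra place and one extra transition per zero test. The same gadget gives the EXPSPACE lower bound and the undecidability of current-state opacity for a single secret marking.
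\end{abstract}
\end{frontmatter}

\section{Introduction}
  A controller that sees only part of the behavior of a plant has to infer the state from what it sees. For discrete event systems, Shu, Lin, and Ying~\cite{ShuLinYing2007} introduced \emph{detectability} to express that this inference eventually becomes exact. The strong version asks for exactness along all trajectories, and the weak version along at least one.

  For finite automata, the strong version can be tested in polynomial time~\cite{ShuLin2011}, and the weak version is PSPACE-complete~\cite{Zhang17}. For unbounded labeled Petri nets (LPNs), both questions were settled by Masopust and Yin~\cite{MY}: \emph{strong detectability is decidable and EXPSPACE-hard, and weak detectability is undecidable}. They also deduced that current-state opacity, shown undecidable by Tong et al.~\cite{TongLSG17}, remains so when only one marking is secret. We reprove these four statements under the same assumptions.

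  First, we consider strong detectability. Masopust and Yin express its failure by a formula of Yen's path logic~\cite{Yen92,AtigH11}, and the later work of Zhang and Giua~\cite{ZhangGiua} relies on the same logic. The resulting algorithms call a decision procedure for Petri net reachability, whose correctness is a deep theorem~\cite{Mayr84}. The logic is used to ask whether two copies of the net can reach different markings. We observe that the difference of the two markings is linear, so only certain transitions change it, and whenever one of them fires, the difference is nonzero just before or just after. It is therefore enough to know whether such a transition can become enabled. This is a coverability question, which we solve in one paragraph.

  Then, we turn to weak detectability. The known proof has two stages. One shows that language inclusion for LPNs is undecidable~\cite{Hack76,Jancar95}. The other~\cite{MY} combines a copy of the first net, two copies of the second, and a phase that drains tokens. We replace both stages by a single net that simulates a two-counter machine, and in which the observer loses track of the marking, permanently, at the first incorrect zero test.

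  Several ingredients come from earlier work. We keep the twin net~\cite{Cabasino12} and the pumping argument of Masopust and Yin~\cite[Theorem~2]{MY}, which we prove again. The backward procedure for coverability and the stopping rule of our search are standard~\cite{KarpMiller69,Abdulla00,FS01}. Jan\v{c}ar~\cite{Jancar94} related determinism of labeled nets to coverability, and Baumann et al.~\cite{Baumann23} showed, in another setting, that testing whether a linear quantity is zero on all accepting runs is easier than reachability. The idea of duplicating a zero test by a transition that can fire only when the test is incorrect is also Jan\v{c}ar's~\cite{Jancar94,Jancar95}. He used it to tell two nets apart, and we use it to spoil the state estimate of one net. Our contribution is to show that these elementary tools suffice for detectability.

\section{Preliminaries and Definitions}
  A \emph{Petri net} $N$ has a finite set $P$ of places and a finite set $T$ of transitions. A \emph{marking} is a vector in $\mathbb{N}^P$. Vectors are compared componentwise, and a place is identified with its unit vector. Each transition $t$ comes with two markings $\Pre(t)$ and $\Post(t)$, and we display it as $\Pre(t)\to\Post(t)$. Its \emph{effect} is $\Delta(t)=\Post(t)-\Pre(t)$. It is \emph{enabled} in every $M\ge\Pre(t)$, and firing it leads to $M+\Delta(t)$. The effect of a sequence is the sum of the effects of its transitions, and $\lambda$ is the empty sequence. Firing is \emph{monotone}: a sequence that can fire from $M$ can fire from every $M'\ge M$. A \emph{run} is a finite sequence that can fire from the initial marking $M_0$.

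  An \emph{LPN} $G=(N,M_0,\Sigma,\ell)$ has, in addition, a finite alphabet $\Sigma$ and a labeling $\ell\colon T\to\Sigma\cup\{\eps\}$, extended to sequences by concatenation. Transitions labeled by the empty word $\eps$ are \emph{unobservable}. The labels of runs form the language $L(G)$, and the infinite words that label infinite firing sequences from $M_0$ form $L^\omega(G)$. For $s\in L(G)$, the \emph{estimate} $R(G,s)$ is the set of markings reached by the runs labeled $s$. We call $s$ \emph{ambiguous} if $|R(G,s)|\ge2$.

  Following~\cite{MY}, we assume that
  (i) every reachable marking enables some transition, and
  (ii) no infinite sequence of unobservable transitions can fire from a reachable marking.

  The decidability proof uses two facts. By \emph{K\"onig's lemma}~\cite{Koenig}, an infinite prefix-closed set of words over a finite alphabet contains all finite prefixes of some infinite word. By \emph{Dickson's lemma}~\cite{Dickson}, every infinite sequence $X_0,X_1,\ldots$ in $\mathbb{N}^d$ has indices $i<j$ with $X_i\le X_j$.

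\section{Strong Detectability}
  The first property requires the estimate to be exact after a delay that is common to all trajectories.

  \begin{defn}
    An LPN $G$ is \emph{strongly detectable} if, for some $n\ge0$, no word of $L^\omega(G)$ has an ambiguous prefix longer than~$n$.
  \end{defn}

  The \emph{twin net} of $G$ operates two copies of $G$ that produce the same observation. Its markings are the pairs $(M,M')$ of markings of $G$, and it starts in $(M_0,M_0)$. Its transitions are the pairs $(t,u)\ne(\lambda,\lambda)$ with $t,u\in T\cup\{\lambda\}$ and $\ell(t)=\ell(u)$. Such a pair fires $t$ in the first copy and $u$ in the second. Thus a twin run projects to two runs of $G$ with a common label, which we call its label. Conversely, any two runs of $G$ with a common label are the projections of a twin run, and of only finitely many, because its length is at most the sum of their lengths. We write $X_\sigma$ for the marking reached by a twin run~$\sigma$.

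  The \emph{gap} is the linear map $\delta(M,M')=M-M'$ on $\mathbb{Z}^P\times\mathbb{Z}^P$. A twin run $\sigma$ is \emph{separating} if $\delta(X_\sigma)\ne0$. Let $\Tree$ be the set of all prefixes of separating runs.

  \begin{lem}\label{lem:finite}
    $G$ is strongly detectable if and only if $\Tree$ is finite.
  \end{lem}
  \begin{proof}
    By (i) and (ii), every word of $L(G)$ extends to a word of $L^\omega(G)$. So $G$ is strongly detectable if and only if there are finitely many ambiguous words. These words are exactly the labels of separating runs. Moreover, a word labels only finitely many runs of $G$, and hence only finitely many twin runs. Otherwise, K\"onig's lemma, applied to the prefixes of those runs of $G$, would give an infinite firing sequence with finitely many observable steps, contrary to (ii). Hence there are finitely many ambiguous words if and only if there are finitely many separating runs.
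  \end{proof}

  The next lemma takes the place of Yen's logic.

  \begin{lem}\label{lem:member}
    It is decidable whether a twin run belongs to $\Tree$.
  \end{lem}
  \begin{proof}
    Call a twin transition $\tau$ \emph{unbalanced} if $\delta(\Delta(\tau))\ne0$. Let $U$ be the set of twin markings from which one can reach, in zero or more steps, a marking that enables an unbalanced transition. For every twin run $\sigma$,
    \[
      \sigma\in\Tree \iff \delta(X_\sigma)\ne0 \ \text{ or }\ X_\sigma\in U .
    \]
    Indeed, if the gap is zero and no unbalanced transition can ever fire, then the gap stays zero. Conversely, an unbalanced transition changes the gap, so the gap is nonzero just before or just after it fires.

    It remains to compute $U$. For a set $B$, let ${\uparrow}B$ consist of the markings that are greater than or equal to some element of $B$. For a twin marking $Y$ and a twin transition $\tau$, the componentwise maximum
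    \[
      Y^\tau=\max\bigl(\Pre(\tau),\,Y-\Delta(\tau)\bigr)
    \]
    is the least marking from which $\tau$ fires and leads into ${\uparrow}\{Y\}$. Start with $B=\{\Pre(\tau)\mid\tau\text{ is unbalanced}\}$. As long as $Y^\tau\notin{\uparrow}B$ for some $Y\in B$ and some $\tau$, add this $Y^\tau$ to $B$. No added marking is greater than or equal to an earlier one, so the process stops by Dickson's lemma. By monotonicity, ${\uparrow}B\subseteq U$ throughout. At the end, ${\uparrow}B$ contains every marking that enables an unbalanced transition, and it is closed under taking predecessors. Hence ${\uparrow}B=U$.
  \end{proof}

  \begin{thm}\label{thm:strong}
    There is an algorithm that decides whether an LPN is strongly detectable.
  \end{thm}
  \begin{proof}
    For $n=0,1,2,\ldots$, list the runs of length $n$ in $\Tree$, using Lemma~\ref{lem:member}. Answer \emph{yes} if the list is empty. Answer \emph{no} if it contains a run $\alpha\beta$ with $\beta\ne\lambda$ and $\Delta(\beta)\ge0$.

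    The algorithm stops. If $\Tree$ is finite, some list is empty. If $\Tree$ is infinite, it has an infinite branch by K\"onig's lemma, and Dickson's lemma gives runs $\alpha$ and $\alpha\beta\ne\alpha$ on that branch with $X_\alpha\le X_{\alpha\beta}$.

    If the answer is \emph{yes}, then $\Tree$ is finite, since it is prefix-closed. If the answer is \emph{no}, choose $\gamma$ such that $\alpha\beta\gamma$ is separating. By monotonicity, $\alpha\beta^{k+1}\gamma$ is a run for every $k\ge0$, and it ends with the gap
    \[
      \delta(X_{\alpha\beta\gamma})+k\,\delta(\Delta(\beta)).
    \]
    This vector is nonzero for $k=0$, so it vanishes for at most one $k$. Hence $\Tree$ is infinite. In both cases the answer is correct by Lemma~\ref{lem:finite}.
  \end{proof}

  All our negative results come from one gadget. Take an unlabeled net $N$ with initial marking $M_0$, and give some of its transitions $t$ a \emph{trigger}, which is a marking $g(t)\ge\Pre(t)$. A firing of $t$ in a marking $M$ is \emph{flagged} if $t$ has a trigger and $M\ge g(t)$. A run without flagged firings is \emph{clean}.

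  We turn $N$ into an LPN $\widehat N$ as follows. Label each transition by its own name, and add a place $e$ that initially holds one token. For each transition $t$ with a trigger, add a \emph{shadow} transition
  \[
    \hat t\colon\quad g(t)+e\ \to\ g(t)+\Delta(t),
  \]
  also labeled $t$.

  \begin{lem}\label{lem:shadow}
    $L(\widehat N)$ is the set of runs of $N$. If a run $\sigma$ of $N$ leads to $M$, then
    \[
      R(\widehat N,\sigma)=
      \begin{cases}
        \{M+e\} & \text{if $\sigma$ is clean,}\\
        \{M+e,\ M\} & \text{otherwise.}
      \end{cases}
    \]
  \end{lem}
  \begin{proof}
    The shadow $\hat t$ is enabled exactly when a firing of $t$ would be flagged and $e$ is marked. It acts as $t$ on the places of $N$, so the label of any run of $\widehat N$ is a run of $N$. It also empties $e$, which is never refilled. Hence the runs labeled $\sigma$ are $\sigma$ itself, which leads to $M+e$, and those obtained from $\sigma$ by replacing one flagged firing with its shadow, which lead to $M$.
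  \end{proof}

  Since $\widehat N$ has no unobservable transitions, it satisfies (ii). In each application, $N$ contains an \emph{idle} transition $t_0\colon 0\to0$, so $\widehat N$ also satisfies (i).

  As in~\cite{MY}, the lower bound comes from \emph{coverability}: given a net, an initial marking, and a marking $M$, is some marking $M'\ge M$ reachable? This problem is EXPSPACE-hard~\cite{Lipton76}.

  \begin{thm}\label{thm:hard}
    Strong detectability of LPNs is EXPSPACE-hard.
  \end{thm}
  \begin{proof}
    Obtain $N$ from the given net by adding the idle transition $t_0$ with trigger $M$. No other transition has a trigger. If $M$ is not coverable, all runs are clean, and by Lemma~\ref{lem:shadow} no word is ambiguous. If a run $\sigma$ covers $M$, then $\sigma t_0^k$ is ambiguous for all $k\ge1$. So $\widehat N$, which is built in polynomial time, is strongly detectable if and only if $M$ is not coverable. The claim follows because EXPSPACE is closed under complement.
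  \end{proof}

\section{Weak Detectability}
  The second property requires only one trajectory on which the estimate becomes and remains exact.

  \begin{defn}
    An LPN $G$ is \emph{weakly detectable} if, for some $n\ge0$, some word of $L^\omega(G)$ has no ambiguous prefix of length $n$ or more.
  \end{defn}

  A \emph{two-counter machine} has counters $c_1,c_2$ and instructions $1,\ldots,h$. Instruction $h$ is \emph{halt}. Every instruction $i<h$ has one of the following forms, where $c\in\{c_1,c_2\}$:
  \begin{itemize}
    \item[(a)] increment $c$ and go to $j$;
    \item[(b)] if $c>0$, decrement $c$ and go to $j$, and otherwise go to $k$.
  \end{itemize}
  It is undecidable whether such a machine halts when started at instruction $1$ with both counters zero~\cite{Minsky67}.

  \begin{thm}\label{thm:weak}
    No algorithm decides whether an LPN is weakly detectable. This holds even for LPNs in which all transitions are observable and all but two places hold at most one token.
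  \end{thm}
  \begin{proof}
    Given a machine, let $N$ have the places $q_1,\ldots,q_h,c_1,c_2$, the initial marking $q_1$, and the following transitions.
    \[
      \begin{array}{l|l|l}
        \text{source} & \text{transition} & \text{trigger}\\ \hline
        i\text{ of form (a)} & q_i\to q_j+c & \text{none}\\
        i\text{ of form (b)} & q_i+c\to q_j & \text{none}\\
                             & q_i\to q_k   & q_i+c\\
        \text{idle}          & 0\to 0       & 0
      \end{array}
    \]
    Every reachable marking has the form $q_i+x_1c_1+x_2c_2$, and it represents the machine at instruction $i$ with counter values $x_1,x_2$. The idle transition is always flagged, and a jump $q_i\to q_k$ is flagged exactly when the tested counter is positive. So if $i<h$, exactly one unflagged firing is possible, and it executes instruction $i$. If $i=h$, none is possible. The clean runs are therefore the finite initial segments of the computation of the machine.

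    By Lemma~\ref{lem:shadow}, $\widehat N$ is weakly detectable if and only if $N$ has an infinite firing sequence from $q_1$ whose sufficiently long prefixes are all clean. Prefixes of clean runs are clean, so this happens if and only if the machine does not halt.
  \end{proof}

\subsection{Application to Opacity}
  In opacity, the observer is an adversary who should never become certain that the marking is secret~\cite{Bryans05,TongLSG17}. In terms of estimates, the definition reads as follows.

  \begin{defn}
    Let $S$ be a set of reachable markings of an LPN $G$. Then $G$ is \emph{current-state opaque} with respect to $S$ if no $s\in L(G)$ satisfies $R(G,s)\subseteq S$.
  \end{defn}

  \begin{cor}
    Current-state opacity of LPNs is undecidable even if $|S|=1$.
  \end{cor}
  \begin{proof}
    By inserting two decrementing loops, we may assume that the machine empties both counters before it halts. To the net $N$ of Theorem~\ref{thm:weak}, add a transition $q_1\to q_h$ with trigger $q_1$. It makes the marking $q_h+e$ reachable in $\widehat N$. It is always flagged, so the clean runs do not change. Let $S=\{q_h+e\}$. By Lemma~\ref{lem:shadow}, $R(\widehat N,\sigma)\subseteq S$ if and only if $\sigma$ is clean and leads to $q_h$ in $N$. Thus $\widehat N$ is opaque if and only if the machine does not halt.
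  \end{proof}

\section{Conclusions}
  The theorems of Masopust and Yin on detectability and opacity follow from the lemmas of K\"onig and Dickson, the hardness of coverability, and the halting problem. Petri net reachability, path logics, and language inclusion are not needed, and all the negative results hold without unobservable transitions.

  The search in Theorem~\ref{thm:strong} was chosen for its short proof, and we claim no complexity bound for it. It would be interesting to see whether the same argument simplifies the treatment of the instant and eventual variants of strong detectability~\cite{ZhangGiua}.

\begin{thebibliography}{99}

\bibitem{Abdulla00}
P.~A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K. Tsay.
\newblock Algorithmic analysis of programs with well quasi-ordered domains.
\newblock {\em Inform. and Comput.}, 160:109--127, 2000.

\bibitem{AtigH11}
M.~F. Atig and P.~Habermehl.
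\newblock On {Y}en's path logic for {P}etri nets.
\newblock {\em Int. J. Found. Comput. Sci.}, 22(4):783--799, 2011.

\bibitem{Baumann23}
P.~Baumann, M.~Ganardi, R.~Majumdar, R.~S. Thinniyam, and G.~Zetzsche.
\newblock Checking refinement of asynchronous programs against context-free specifications.
\newblock In {\em ICALP}, 2023. arXiv:2306.13058.

\bibitem{Bryans05}
J.~Bryans, M.~Koutny, and P.~Y.~A. Ryan.
\newblock Modelling opacity using {P}etri nets.
\newblock {\em Electron. Notes Theor. Comput. Sci.}, 121:101--115, 2005.

\bibitem{Cabasino12}
M.~P. Cabasino, A.~Giua, S.~Lafortune, and C.~Seatzu.
\newblock A new approach for diagnosability analysis of {P}etri nets using verifier nets.
\newblock {\em IEEE Trans. Autom. Control}, 57(12):3104--3117, 2012.

\bibitem{Dickson}
L.~E. Dickson.
\newblock Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors.
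\newblock {\em Amer. J. Math.}, 35(4):413--422, 1913.

\bibitem{FS01}
A.~Finkel and Ph.~Schnoebelen.
\newblock Well-structured transition systems everywhere!
\newblock {\em Theoret. Comput. Sci.}, 256:63--92, 2001.

\bibitem{Hack76}
M.~Hack.
\newblock {\em Decidability Questions for {P}etri Nets}.
\newblock PhD thesis, MIT, 1976.

\bibitem{Jancar94}
P.~Jan\v{c}ar.
\newblock Decidability questions for bisimilarity of {P}etri nets and some related problems.
\newblock In {\em STACS}, LNCS 775, pages 581--592, 1994.

\bibitem{Jancar95}
P.~Jan\v{c}ar.
\newblock Undecidability of bisimilarity for {P}etri nets and some related problems.
\newblock {\em Theoret. Comput. Sci.}, 148(2):281--301, 1995.

\bibitem{KarpMiller69}
R.~M. Karp and R.~E. Miller.
\newblock Parallel program schemata.
\newblock {\em J. Comput. System Sci.}, 3(2):147--195, 1969.

\bibitem{Koenig}
D.~K\"onig.
\newblock \"Uber eine {S}chlussweise aus dem {E}ndlichen ins {U}nendliche.
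\newblock {\em Acta Sci. Math.}, 3:121--130, 1927.

\bibitem{Lipton76}
R.~J. Lipton.
\newblock The reachability problem requires exponential space.
\newblock Technical Report 62, Yale University, 1976.

\bibitem{MY}
T.~Masopust and X.~Yin.
\newblock Deciding detectability for labeled {P}etri nets.
\newblock {\em Automatica}, 104:238--241, 2019. arXiv:1802.02087.

\bibitem{Mayr84}
E.~W. Mayr.
\newblock An algorithm for the general {P}etri net reachability problem.
\newblock {\em SIAM J. Comput.}, 13(3):441--460, 1984.

\bibitem{Minsky67}
M.~L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice Hall, 1967.

\bibitem{ShuLin2011}
S.~Shu and F.~Lin.
\newblock Generalized detectability for discrete event systems.
\newblock {\em Syst. Control Lett.}, 60(5):310--317, 2011.

\bibitem{ShuLinYing2007}
S.~Shu, F.~Lin, and H.~Ying.
\newblock Detectability of discrete event systems.
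\newblock {\em IEEE Trans. Autom. Control}, 52(12):2356--2359, 2007.

\bibitem{TongLSG17}
Y.~Tong, Z.~Li, C.~Seatzu, and A.~Giua.
\newblock Decidability of opacity verification problems in labeled {P}etri net systems.
\newblock {\em Automatica}, 80:48--53, 2017.

\bibitem{Yen92}
H.-C. Yen.
\newblock A unified approach for deciding the existence of certain {P}etri net paths.
\newblock {\em Inform. and Comput.}, 96(1):119--137, 1992.

\bibitem{Zhang17}
K.~Zhang.
\newblock The problem of determining the weak (periodic) detectability of discrete event systems is {PSPACE}-complete.
\newblock {\em Automatica}, 81:217--220, 2017.

\bibitem{ZhangGiua}
K.~Zhang and A.~Giua.
\newblock On detectability of labeled {P}etri nets and finite automata.
\newblock {\em Discrete Event Dyn. Syst.}, 30:465--497, 2020. arXiv:1802.07551.

\end{thebibliography}

\end{document}
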